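\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dvf}{\,d\mathrm{vol}_{f}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The $L^1$-Liouville property of the $f$-Laplacian]{The $L^{1}$-Liouville
property of the $f$-Laplacian, optimal curvature conditions\\ and the Feller property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which radial lower bounds on the Bakry-Emery Ricci tensor, and
upper bounds on the potential, force non-negative integrable subharmonic functions on a
complete weighted manifold to be constant. The same integral test governs the
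$L^1$-uniqueness of the heat equation and the Feller property. When the Bakry-Emery
tensor is bounded below by a constant, the three properties are shown to be equivalent
for every potential. Examples show that both results are optimal.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

On a complete Riemannian manifold, a non-negative subharmonic function in $L^p$,
$1<p<+\infty$, is constant, \cite{Yau}. For $p=1$ this depends on the geometry. P. Li,
\cite{Li}, proved the $L^1$-Liouville theorem, and the uniqueness of $L^1$ solutions of
the heat equation, when $Ric\geq-C(1+r^2)$. Examples of P. Li and R. Schoen, \cite{LS},
show that the exponent $2$ cannot be raised.

X.-D. Li, \cite{XDL}, raised the problem of finding optimal conditions for these two
properties on weighted manifolds. He extended P. Li's theorem under a bound on the finite
dimensional Bakry-Emery tensor. For the infinite dimensional tensor $Ric_f$, which is the
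one relevant to Ricci solitons, the problem has remained open. To our knowledge, the best
results are those of J.-Y. Wu and P. Wu, \cite{WW1}, \cite{WW2}. They require either that
$Ric_f\geq0$ and $|f|$ grow at most quadratically, or that $Ric_f$ be bounded below and
$|f|$ grow at most linearly. The proofs go through heat kernel bounds whose constants
deteriorate with the oscillation of $f$.

We give a geometric and an analytic answer to the problem. The geometric one is Theorem
\ref{th_main}: the bounds $Ric_f\geq-k(r)^2$ and $f\leq v(r)$ imply the $L^1$-Liouville
property if and only if $r/(v+rk)$ is not integrable at infinity. In particular, the
curvature may tend to $-\infty$ quadratically while the potential grows quadratically,
and no lower bound on $f$ is needed. The main tool is a Faber-Krahn inequality which
compares the first eigenvalue of the \emph{weighted} Laplacian with the
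\emph{Riemannian} volume, and in which the size of $f$ at infinity plays no role.

The analytic answer is Theorem \ref{th_equiv}: if $Ric_f$ is bounded below then, whatever
the potential, the $L^1$-Liouville property is equivalent to the Feller property. For a
convex potential on Euclidean space, this means that $\nabla f$ is a complete vector
field. The equivalence breaks down as soon as the curvature is allowed to diverge to
$-\infty$, however slowly.

\section{Notation}

By $M_f=(M,\langle,\rangle,d\vol_f)$ we mean a connected, geodesically complete,
noncompact Riemannian manifold of dimension $m\geq2$, endowed with the measure
$d\vol_f=e^{-f}d\vol$, where $f$ is smooth and $d\vol$ is the Riemannian measure. We set
\[
\Delta_fu=\Delta u-\langle\nabla f,\nabla u\rangle,\qquad Ric_f=Ric+\mathrm{Hess}(f).
\]
An origin $o\in M$ is fixed, $r(x)=d(x,o)$ and $B_R=\{r<R\}$. Lebesgue spaces on $M$
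refer to $d\vol_f$. The bottom of the Dirichlet spectrum of $-\Delta_f$ on an open set
$\Omega$ is denoted by $\lambda_1(\Omega)$, and $P_t$ is the minimal heat semigroup of
$\Delta_f$, with kernel $p_t(x,y)$.

A function $u\in Lip_{loc}(M)$ is $f$-subharmonic if
$\int\langle\nabla u,\nabla\phi\rangle\dvf\leq0$ for every compactly supported Lipschitz
function $\phi\geq0$. Such a function obeys the strong maximum principle, and $(u-a)_+$
is again $f$-subharmonic for every $a\in\R$.

\section{Integrable solutions and the Feller property}

We shall be concerned with the following properties of $M_f$.

\begin{itemize}
\item[(L)] \emph{$L^1$-Liouville property.} Every non-negative $f$-subharmonic function
in $L^1$ is constant.
\item[(U)] \emph{$L^1$-uniqueness.} If $w\in L^1(M\times(0,T))$ is a smooth solution of
$\partial_tw=\Delta_fw$ and $w(\cdot,t)\to0$ in $L^1_{loc}$ as $t\to0$, then $w\equiv0$.
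\item[(F)] \emph{Feller property.} $P_t\phi(x)\to0$ as $x\to\infty$, for every $t>0$ and
every continuous $\phi$ vanishing at infinity.
\item[(C)] \emph{Laplacian cut-offs.} There are $\chi_j\in C^\infty_c(M)$ with
$0\leq\chi_j\leq1$, $\chi_j=1$ on $B_j$, and
$\sup_M(|\nabla\chi_j|+|\Delta_f\chi_j|)\to0$.
\end{itemize}

Applying (L) to $|u|$ shows that integrable $f$-harmonic functions are constant. In (F)
it suffices to consider compactly supported $\phi\geq0$; see \cite{Az}, \cite{PS} for
the general theory. Property (C) was studied, for constant $f$, in \cite{Gu}, \cite{BS},
\cite{IRV}. In dimension one, (U) is known to amount to the absence of an entrance
boundary; see \cite{QW}, where sufficient conditions on manifolds are obtained by
comparison with one-dimensional operators. The following chain of implications uses only
standard arguments and requires no curvature assumption.

\begin{proposition}\label{prop_chain}
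On every $M_f$ we have
$\mathrm{(C)}\Rightarrow\mathrm{(L)}\Rightarrow\mathrm{(U)}\Rightarrow\mathrm{(F)}$.
\end{proposition}

\begin{proof}
Assume (C) and let $0\leq u\in L^1$ be $f$-subharmonic. The distribution $\Delta_fu$ is a
non-negative measure, and its pairing with $\chi_j$ is $\int u\,\Delta_f\chi_j\dvf\to0$.
Thus $u$ is $f$-harmonic, and so is $(u-a)_+$ for every $a>0$. If $u$ were not constant,
the choice $\inf u<a<\sup u$ would contradict the strong minimum principle.

Assume (L) and let $w$ be as in (U). Extended by zero to $t\leq0$, $w$ solves the heat
equation in distributions, hence it is smooth on $M\times(-\infty,T)$. The function
$w_\varepsilon=(w^2+\varepsilon^2)^{1/2}$ satisfies
$\Delta_fw_\varepsilon\geq\partial_tw_\varepsilon$. Integrating over $[0,s]$, $s<T$, and
letting $\varepsilon\to0$, we find that $u=\int_0^s|w|\,dt\in Lip_{loc}\cap L^1$ satisfies
$\Delta_fu\geq|w(\cdot,s)|$ weakly. Since $u$ must be constant, $w(\cdot,s)=0$.

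Finally, suppose that (F) fails. Then there are $0\leq\phi\in C_c(M)$, $t_0,c>0$ and
$x_j\to\infty$ such that $P_{t_0}\phi(x_j)\geq c$. Let $w_j(y,t)=p_t(x_j,y)$ for $t>0$,
and $w_j=0$ for $t\leq0$. This is a non-negative solution of the heat equation on
$(M\setminus\{x_j\})\times\R$ with $\|w_j(\cdot,t)\|_{L^1}\leq1$. By interior estimates,
a subsequence converges locally smoothly to a solution $w$ on $M\times\R$. We have $w=0$
for $t\leq0$, $\|w(\cdot,t)\|_{L^1}\leq1$ and $\int\phi\,w(\cdot,t_0)\dvf\geq c$.
Therefore (U) fails.
\end{proof}

Besides the results quoted in the Introduction, sufficient conditions for (L) can be
found in \cite{CL}, and the unweighted Laplacian under bounds on $Ric_f$ is treated in
\cite{SWZ}. As for (F), E. Hsu, \cite{Hsu}, established it by probabilistic methods when
$f$ is constant, $Ric\geq-k(r)^2$ and $1/k\notin L^1(+\infty)$. Z. Qian, \cite{Qian},
proved it when $Ric_f$ is bounded below and $|\nabla f|\leq C(1+r)$. Our main result
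contains these two theorems, as well as the Liouville theorems of \cite{Li}, \cite{WW1}
and \cite{WW2}.

\begin{theorem}\label{th_main}
Let $k,v:[0,+\infty)\to(0,+\infty)$ be non-decreasing, and consider the conditions
\begin{equation}\label{bounds}
Ric_f\geq-k(r)^2,\qquad f\leq v(r)\qquad\text{on }M,
\end{equation}
\begin{equation}\label{test}
\frac{r}{v(r)+r\,k(r)}\notin L^1(+\infty).
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{test} holds, every $M_f$ satisfying \eqref{bounds} has the
properties $\mathrm{(L)}$, $\mathrm{(U)}$ and $\mathrm{(F)}$.
\item[(ii)] If \eqref{test} fails then, in every dimension $m\geq2$, there is an $M_f$
satisfying \eqref{bounds} which has none of these properties, and which carries a
non-constant $f$-harmonic function in $L^1$.
\end{itemize}
\end{theorem}

Part (i) is proved in the next section, and part (ii) in Example \ref{ex_test}. From now
on we write
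\[
\Lambda(r)=v(r)+r\,k(r).
\]
This function is non-decreasing and $\Lambda(r)\geq k(0)\,r$.

\section{Spectral estimates and growth of subharmonic functions}

\subsection{A Faber-Krahn inequality with no bound on the potential}

We apply the Alexandrov-Bakelman-Pucci method to the logarithm of the first
eigenfunction. In Euclidean space this device is described by X. Cabr\'e in \cite{Ca2}.
On manifolds the method goes back to \cite{Ca1}; see also \cite{WZ} for the finite
dimensional Bakry-Emery tensor. We use it in the form given by S. Brendle, \cite{Br}.
The point here is that a lower bound on $Ric_f$ controls the $L^2$ norm of the
logarithmic derivative of the \emph{unweighted} Jacobian.

\begin{theorem}\label{th_FK}
There is a constant $A\geq1$, depending only on $m$ and on the metric and the potential
on $\overline B_3$, with the following property. If $R\geq4$, $\kappa\geq0$ and
$Ric_f\geq-\kappa^2$ on $B_{2R}$, then every non-empty open set
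$\Omega\subset B_R\setminus\overline B_3$ satisfies
\begin{equation}\label{FK}
\log\frac1{\vol(\Omega)}\leq A\left(\kappa R+\sqrt R+\sqrt R\,\lambda_1(\Omega)^{1/4}\right).
\end{equation}
\end{theorem}

\begin{proof}
Since $\lambda_1(\Omega)$ is the infimum of the first eigenvalues of the smooth connected
domains compactly contained in $\Omega$, we may assume that $\Omega$ is such a domain.
Let $\lambda=\lambda_1(\Omega)>0$, let $\varphi>0$ be a first eigenfunction, and set
\[
w=-\frac{2R}{\sqrt\lambda}\log\varphi .
\]
Then $w\to+\infty$ at $\partial\Omega$, and
\begin{equation}\label{lapw}
\Delta_fw=2R\sqrt\lambda+\frac{\sqrt\lambda}{2R}|\nabla w|^2\leq4R\sqrt\lambda
\qquad\text{wherever }|\nabla w|\leq2R.
\end{equation}
Define $\Phi_t(x)=\exp_x(t\nabla w(x))$. Let $\Gamma$ be the relatively closed set of
points $x\in\Omega$ such that $\Phi_1(x)\in\overline B_1$ and
\begin{equation}\label{contact}
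w(z)+\tfrac12d(z,\Phi_1(x))^2\geq w(x)+\tfrac12|\nabla w(x)|^2\qquad\forall z\in\Omega .
\end{equation}
Given $y\in B_1$, the function $w+\frac12d(\cdot,y)^2$ attains its minimum at some
$x\in\Omega$. A minimizing geodesic from $x$ to $y$ then minimizes the functional
\begin{equation}\label{action}
c\mapsto w(c(0))+\frac12\int_0^1|\dot c|^2
\end{equation}
among the paths $c$ from $\Omega$ to $y$. By the first variation formula its initial
velocity is $\nabla w(x)$, so that $y=\Phi_1(x)$ and $x\in\Gamma$. Hence, by the area
formula,
\begin{equation}\label{area}
\vol(B_1)\leq\int_\Gamma|\det d\Phi_1|\,d\vol .
\end{equation}

Fix $x\in\Gamma$ and let $\ell=|\nabla w(x)|$. Taking $z=x$ in \eqref{contact} we see
that $t\mapsto\Phi_t(x)$, $0\leq t\leq1$, is a minimizing geodesic. Thus
$2<\ell<R+1$, and the geodesic lies in $B_{2R}$. By \eqref{contact} it also minimizes
\eqref{action}, so the second variation is non-negative on vector fields vanishing at
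$t=1$. It follows that $d\Phi_t(x)$ is invertible for $0\leq t<1$. Indeed, suppose that
$d\Phi_{t_0}(x)\xi=0$ with $0<t_0<1$. The Jacobi field $Z(t)=d\Phi_t(x)\xi$ satisfies
$Z'(0)=\nabla_\xi\nabla w$. Continued by zero after $t_0$, it makes the second variation
vanish, so it lies in its kernel and is smooth. Therefore $Z'(t_0)=0$ and $\xi=0$.

Parametrize the geodesic by arc length, $\gamma(s)=\Phi_{s/\ell}(x)$, and for
$0\leq s<\ell$ set
\[
\psi(s)=\log|\det d\Phi_{s/\ell}(x)|,\qquad\theta=\psi'-(f\circ\gamma)'.
\]
Then $\psi(0)=0$ and $\psi'(0)=\Delta w(x)/\ell$, so that
$\theta(0)=\Delta_fw(x)/\ell\leq4R\sqrt\lambda/\ell$ by \eqref{lapw}. Tracing the matrix
Riccati equation gives
\begin{equation}\label{riccati}
\psi''+\frac{(\psi')^2}m\leq-Ric(\dot\gamma,\dot\gamma),\qquad
\theta'+\frac{(\psi')^2}m\leq-Ric_f(\dot\gamma,\dot\gamma)\leq\kappa^2 .
\end{equation}

We use the first inequality near the endpoint. Choose $q>0$ such that $Ric\geq-mq^2$ on
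$\overline B_3$. On $[\ell-2,\ell)$ the geodesic lies in $\overline B_3$, and
$\zeta=\psi'/m$ is a finite solution of $\zeta'+\zeta^2\leq q^2$. By Riccati comparison,
\[
-q\coth\big(q(\ell-s)\big)\leq\zeta(s)\leq q\coth\big(q(s-\ell+2)\big).
\]
Thus, with $A_0=mq\coth q+\sup_{\overline B_3}|\nabla f|$,
\begin{equation}\label{endpoint}
\theta(\ell-1)\geq-A_0,\qquad\max\{\psi',\theta\}\leq A_0\ \text{ on }[\ell-1,\ell).
\end{equation}
Now integrate the second inequality in \eqref{riccati} over $[0,\ell-1]$ to get
\[
\frac1m\int_0^{\ell-1}(\psi')^2\leq\kappa^2\ell+\frac{4R\sqrt\lambda}\ell+A_0 .
\]
By the Cauchy-Schwarz inequality and $\ell\leq2R$,
\[
\psi(\ell-1)^2\leq m\left(4\kappa^2R^2+4R\sqrt\lambda+2A_0R\right).
\]
According to \eqref{endpoint}, $|\det d\Phi_1(x)|\leq\exp(\psi(\ell-1)+A_0)$. Inserting
this in \eqref{area} and taking logarithms yields \eqref{FK}.
\end{proof}

\subsection{From integrability to growth}

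An integrable function has small superlevel sets. By Theorem \ref{th_FK} these have a
large first eigenvalue, and an iteration of De Giorgi type turns this into a growth
estimate.

\begin{lemma}\label{lem_growth}
Assume \eqref{bounds}. There is a constant $A_1$ such that, if $u\geq0$ is
$f$-subharmonic, vanishes on $B_4$ and satisfies $\|u\|_{L^1}\leq1$, then
\[
\int_{B_R}u^2\dvf\leq e^{A_1\Lambda(4R)}\qquad\forall R\geq4 .
\]
\end{lemma}

\begin{proof}
Set $N(\rho)=\int_{B_\rho}u^2\dvf$ and $A_2=40A^2$. Since $k\geq k(0)>0$, we can choose
$A_1$ so large that, for all $R\geq4$, we have $A_1\Lambda(4R)>A_2+1$ and
\begin{equation}\label{A1}
\log4+v(2R)+A\big(2R\,k(4R)+\sqrt{2R}\big)\leq\tfrac12A_1\Lambda(4R).
\end{equation}
Suppose that $L=\log N(\rho)\geq A_1\Lambda(4R)$, and that $\delta=A_2R/L^2$ satisfies
$\rho+\delta\leq2R$. We claim that
\begin{equation}\label{step}
N(\rho+\delta)\geq e\,N(\rho).
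\end{equation}

Let $a=N(\rho)/4$ and $h=(u-a)_+$. Integrating the pointwise inequality
$u^2\leq4h^2+2au$ over $B_\rho$ gives
\[
\int_{B_\rho}h^2\dvf\geq N(\rho)/8 .
\]
In particular, $\Omega=\{u>a\}\cap B_{2R}$ is a non-empty open subset of
$B_{2R}\setminus\overline B_3$. By the upper bound on $f$ and Chebyshev's inequality,
\begin{equation}\label{usef}
\vol(\Omega)\leq e^{v(2R)}\vol_f(\Omega)\leq4e^{v(2R)-L}.
\end{equation}
Apply Theorem \ref{th_FK} with radius $2R$ and $\kappa=k(4R)$. In view of \eqref{A1} we
get $L/2\leq A\sqrt{2R}\,\lambda_1(\Omega)^{1/4}$, that is,
$\delta^2\lambda_1(\Omega)\geq25$.

Let $\eta$ be a Lipschitz cut-off equal to $1$ on $B_\rho$ and to $0$ off
$B_{\rho+\delta}$, with $|\nabla\eta|\leq1/\delta$. The function $\eta h$ vanishes off
$\Omega$, and
$|\nabla(\eta h)|^2=h^2|\nabla\eta|^2+\langle\nabla h,\nabla(\eta^2h)\rangle$. Since $h$
is $f$-subharmonic,
\[
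\lambda_1(\Omega)\frac{N(\rho)}8\leq\int|\nabla(\eta h)|^2\dvf
\leq\int h^2|\nabla\eta|^2\dvf\leq\frac{N(\rho+\delta)}{\delta^2}.
\]
As $25/8>e$, this proves \eqref{step}.

Assume now, by contradiction, that $L_0=\log N(R)>A_1\Lambda(4R)$. Define $\rho_0=R$,
$L_j=\log N(\rho_j)$ and $\rho_{j+1}=\rho_j+A_2R/L_j^2$. Since
\[
\sum_{j\geq0}\frac{A_2R}{(L_0+j)^2}\leq\frac{A_2R}{L_0-1}<R,
\]
induction and \eqref{step} show that $\rho_j<2R$ and $L_j\geq L_0+j$ for every $j$. Then
$N(2R)=+\infty$, which is impossible.
\end{proof}

\subsection{The Liouville theorem}

It is known, since the work of N. Nadirashvili, \cite{Na}, that an integrable
non-negative subharmonic function is constant unless it grows very fast. To reach the
exact threshold we use Yau's $L^p$ energy estimate, \cite{Yau}, with an exponent that
tends to $1$ as the radius grows.

\begin{proof}[Proof of Theorem \ref{th_main} (i)]
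By Proposition \ref{prop_chain} it is enough to prove (L). Suppose that $0\leq u\in L^1$
is $f$-subharmonic and non-constant. By the strong maximum principle we can choose $a$
with $\max_{\overline B_4}u<a<\sup_Mu$. Set
\[
E=\{u>a\},\qquad U=\max\{u/a,1\}.
\]
Then $U\geq1$ is $f$-subharmonic, $\nabla U=0$ almost everywhere off $E$, and
$\vol_f(E)\leq\int_EU\dvf<+\infty$. Lemma \ref{lem_growth}, applied to a multiple of
$U-1$, provides a constant $A_3>0$ such that
\begin{equation}\label{U2}
\int_{E\cap B_{2R}}U^2\dvf\leq e^{A_3\Lambda(8R)}\qquad\forall R\geq2 .
\end{equation}
The function $U$ is non-constant and attains its minimum, so it is not $f$-harmonic.
Hence there is $\phi\in C_c^\infty(M)$, $0\leq\phi\leq1$, with
$c:=-\int\langle\nabla U,\nabla\phi\rangle\dvf>0$.

Let $R\geq2$ be so large that $\operatorname{supp}\phi\subset B_R$ and
$\varepsilon:=1/\Lambda(8R)\leq1/2$. Let $\eta\geq0$ be a Lipschitz cut-off equal to $1$
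on $B_R$ and to $0$ off $B_{2R}$, with $|\nabla\eta|\leq1/R$, and put
\[
X^2=\int\eta^2U^{\varepsilon-1}|\nabla U|^2\dvf,\qquad
Y^2=\int_EU^{1+\varepsilon}|\nabla\eta|^2\dvf .
\]
By the Cauchy-Schwarz inequality,
$\int\eta\,U^\varepsilon|\nabla U||\nabla\eta|\dvf\leq XY$. Testing $\Delta_fU\geq0$ with
$\eta^2U^\varepsilon$ gives $\varepsilon X^2\leq2XY$. Testing it with $\eta^2-\phi\geq0$,
and recalling that $U\geq1$, we obtain
\[
c\leq2\int\eta|\nabla U||\nabla\eta|\dvf\leq2XY\leq\frac4\varepsilon Y^2 .
\]
Therefore, with $E_R=E\cap(B_{2R}\setminus B_R)$,
\[
\frac{cR^2}{4\Lambda(8R)}\leq\int_{E_R}U^{1+\varepsilon}\dvf .
\]
Set $D=2A_3+2$. Where $U\leq e^{D\Lambda(8R)}$ we have $U^{1+\varepsilon}\leq e^DU$.
Elsewhere $U^{1+\varepsilon}\leq U^{3/2}\leq e^{-D\Lambda(8R)/2}U^2$. Using \eqref{U2} we
conclude that
\[
\frac{cR^2}{4\Lambda(8R)}\leq e^D\int_{E_R}U\dvf+e^{-\Lambda(8R)} .
\]
Take $R=2^j$ and sum over large $j$. The sets $E_{2^j}$ are disjoint and
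$\Lambda(r)\geq k(0)r$, so the right hand side is summable. Thus
$\sum_j4^j/\Lambda(2^{j+3})<+\infty$. Since $\Lambda$ is non-decreasing, this contradicts
\eqref{test}.
\end{proof}

\begin{remark}
The proofs in \cite{Li} and \cite{WW1} use the stochastic completeness of the manifold.
This may fail under \eqref{bounds} and \eqref{test}, as shown by $\R^m$ with $f=-|x|^4$.
Note also that, for constant $f$, the above argument and Proposition \ref{prop_chain}
give a proof of Hsu's theorem which makes no use of Brownian motion.
\end{remark}

For the finite dimensional tensor the assumption on $f$ can be dropped. The case
$k(r)=C(1+r)$ of the next result is due to X.-D. Li, \cite{XDL}.

\begin{corollary}
Let $\alpha>0$, and let $k>0$ be non-decreasing with $1/k\notin L^1(+\infty)$. If
$Ric_f-\alpha^{-1}df\otimes df\geq-k(r)^2$, then $M_f$ satisfies $\mathrm{(L)}$,
$\mathrm{(U)}$ and $\mathrm{(F)}$.
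\end{corollary}

\begin{proof}
In the proof of Theorem \ref{th_FK}, the second inequality in \eqref{riccati} becomes
\[
\theta'\leq\kappa^2-\frac{(\psi')^2}m-\frac{((f\circ\gamma)')^2}\alpha
\leq\kappa^2-\frac{\theta^2}{m+\alpha}.
\]
Now $\int_0^s\theta$ is the logarithm of the Jacobian of $\Phi_{s/\ell}$ with respect to
$d\vol_f$. Repeating the argument after \eqref{endpoint} with $\theta$ and $m+\alpha$ in
place of $\psi'$ and $m$, we obtain \eqref{FK} with $\vol_f(\Omega)$ in place of
$\vol(\Omega)$, and with $A$ depending also on $\alpha$. The upper bound on $f$ was used
only in \eqref{usef}, to pass from one measure to the other. Hence the rest of the proof
applies with $v\equiv1$.
\end{proof}

\section{Bakry-Emery curvature bounded from below}

\subsection{A necessary and sufficient condition}

Theorem \ref{th_main} is optimal among conditions of the form \eqref{bounds}, but it does
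not decide whether an individual manifold with a fast growing potential satisfies (L).
When $Ric_f\geq-K$ for a constant $K\geq0$, this can be decided as well. Recall that, in
this case, $M_f$ is stochastically complete and the Bakry-Emery gradient estimate holds,
\cite[Section 3.2]{BGL}:
\begin{equation}\label{BE}
P_t1=1,\qquad|\nabla P_t\phi|\leq e^{Kt}P_t|\nabla\phi|\quad\forall\phi\in C_c^\infty(M).
\end{equation}
Cut-off functions can be produced by truncating solutions of the heat equation; see,
e.g., \cite{MN}. The Feller property is what makes such truncations compactly supported.

\begin{theorem}\label{th_equiv}
\begin{itemize}
\item[(i)] If $Ric_f\geq-K$ for some constant $K\geq0$, then $\mathrm{(C)}$,
$\mathrm{(L)}$, $\mathrm{(U)}$ and $\mathrm{(F)}$ are equivalent.
\item[(ii)] If $k>0$ is non-decreasing and unbounded then, in every dimension $m\geq2$,
there is a stochastically complete $M_f$ with $Ric_f\geq-k(r)^2$ which satisfies
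$\mathrm{(F)}$ but not $\mathrm{(L)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) is the content of Example \ref{ex_unbounded}. For (i), by Proposition
\ref{prop_chain} we only need to show that (F) implies (C). Fix $j\geq1$. For $R\geq1$
choose $\phi_R\in C_c^\infty(M)$ with $0\leq\phi_R\leq1$, $\phi_R=1$ on $B_R$ and
$|\nabla\phi_R|\leq1/R$, and let
\[
h_R=\frac1j\int_0^jP_t\phi_R\,dt .
\]
Then $0\leq h_R\leq1$ and $\Delta_fh_R=(P_j\phi_R-\phi_R)/j$. Thus $h_R$ is smooth and
$|\Delta_fh_R|\leq1/j$. By \eqref{BE}, $|\nabla h_R|\leq e^{Kj}/R$, and $h_R(o)\to1$ as
$R\to+\infty$. We can therefore fix $R$ so that $|\nabla h_R|\leq1/j$ on $M$ and
$h_R\geq3/4$ on $B_j$. By (F) and dominated convergence, $h_R$ vanishes at infinity. Let
$\eta:[0,1]\to[0,1]$ be a fixed smooth function equal to $0$ on $[0,1/4]$ and to $1$ on
$[3/4,1]$. Then the functions $\chi_j=\eta(h_R)$ satisfy (C).
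\end{proof}

\subsection{Applications}

The potential of a complete gradient Ricci soliton, $Ric_f=\lambda\langle,\rangle$, grows
at most quadratically, \cite{Zh}. Theorems \ref{th_main} and \ref{th_equiv} thus give the
next result. Here (F) was proved in \cite{BPS}, while (L) and the $L^1$-uniqueness were
obtained in \cite{WW1} for shrinking and steady solitons.

\begin{corollary}
Every complete gradient Ricci soliton satisfies $\mathrm{(C)}$, $\mathrm{(L)}$,
$\mathrm{(U)}$ and $\mathrm{(F)}$.
\end{corollary}

In Euclidean space the question reduces to one about an ordinary differential equation.

\begin{corollary}
Let $f\in C^\infty(\R^m)$ satisfy $\mathrm{Hess}(f)\geq-K$, $K\geq0$. Then $\R^m_f$ has
the $L^1$-Liouville property if and only if the vector field $\nabla f$ is complete.
\end{corollary}

\begin{proof}
We have $\langle x-y,\nabla f(x)-\nabla f(y)\rangle\geq-K|x-y|^2$. Hence the flow
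$Y_t(x)$ of $-\nabla f$ exists for all $t\geq0$. So does the diffusion $X_t(x)$ generated
by $\Delta_f$, which solves $dX=-\nabla f(X)dt+\sqrt2\,dW$. It\^o's formula and
Gronwall's lemma give
\[
\mathbb E|X_t(x)-Y_t(x)|^2\leq2mt\,e^{2Kt}\qquad\forall x\in\R^m .
\]
By Chebyshev's inequality, (F) holds if and only if every $Y_t$ is a proper map. If
$\nabla f$ is complete, $Y_t$ is a diffeomorphism, hence proper. Otherwise, some integral
curve $\gamma:(-\infty,T)\to\R^m$ of $\nabla f$ diverges as $s\to T<+\infty$. Since
$Y_1(\gamma(s))=\gamma(s-1)$ stays bounded as $s\to T$, the map $Y_1$ is not proper. Now
apply Theorem \ref{th_equiv}.
\end{proof}

\section{Optimality of the assumptions}

Both examples are warped surfaces. Higher dimensional ones are obtained by taking the
product with a flat torus. Consider the metric $dt^2+e^{-2\psi(t)}dy^2$, where $t\in\R$
and $y$ ranges over $\mathbb S^1$ or $\R$, and a potential $f=f(t)$. The metric is
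complete, and $r\geq|t|$ if $o$ lies on $\{t=0\}$. Put $F=f+\psi$ and $b=F'$. Then
\[
d\vol_f=e^{-F}dt\,dy,\qquad\Delta_f=\partial_t^2-b\,\partial_t+e^{2\psi}\partial_y^2,
\]
and the eigenvalues of $Ric_f$ are
\begin{equation}\label{eigen}
b'-(\psi')^2\qquad\text{and}\qquad\psi''-b\,\psi' .
\end{equation}

\begin{example}\label{ex_test}
We prove Theorem \ref{th_main} (ii). One-dimensional examples with $f=|t|^{2+\delta}$
appear in \cite{WW1}. For general $k$ and $v$, we let the drift $b$ come from the metric
where $rk$ dominates $v$, and from the potential elsewhere.

Assume that $r/\Lambda\in L^1(+\infty)$. The function
$\sigma(t)=\inf_{s\geq t}\Lambda(s)/s$, $t\geq2$, is non-decreasing. Since
$s/\Lambda(s)\leq2\int_{s/2}^s\Lambda^{-1}$, we have
$1/\sigma(t)\leq2\int_{t/2}^{+\infty}\Lambda^{-1}$, and Fubini's theorem shows that
$1/\sigma\in L^1(+\infty)$. Fix $t_0\geq2$ with $\sigma(t_0)\geq1$. By mollification we
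find a smooth non-decreasing function $b$ on $[0,+\infty)$, vanishing on $[0,t_0+1]$,
such that
\[
b(t)\leq\frac{\sigma(t-1)}{20}\ \text{ for }t\geq t_0+1,\qquad
b(t)\geq\frac{\sigma(t-2)}{20}\ \text{ for large }t .
\]
In particular, $1/b\in L^1(+\infty)$. Let $S=\{s\geq1:s\,k(s)\geq v(s)\}$. Let $\chi$ be
the convolution of the characteristic function of $S$ with a smooth probability density
supported in $[0,1]$, chosen so that $|\chi'|\leq4$. Define even functions $\psi$ and
$f$, vanishing at $0$, by
\[
\psi'=\chi b,\qquad f'=(1-\chi)b\qquad\text{on }[0,+\infty),
\]
and let $y\in\mathbb S^1$.

We verify \eqref{bounds}. It is enough to consider $t>0$ with $b(t)>0$. If $\chi(t)=0$,
the eigenvalues \eqref{eigen} are non-negative. If $\chi(t)>0$, then $[t-1,t]$ meets $S$,
whence $1\leq\sigma(t-1)\leq2k(t)$ and $b\leq k/10$. Both eigenvalues are then at least
$-4b-b^2\geq-k(t)^2$. Next, if $\chi(t)<1$, then $[t-1,t]$ meets the complement of $S$,
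whence $\sigma(t-1)\leq4v(t)/t$ and $f(t)\leq t\,b(t)\leq v(t)$. Since $f'=0$ where
$\chi=1$, and $v$ is non-decreasing, $f(t)\leq v(t)$ for every $t\geq0$.

The function $G(s)=e^{F(s)}\int_s^{+\infty}e^{-F}$ is integrable on $[0,+\infty)$,
because $G\leq1/b$ wherever $b>0$. Hence the non-constant $f$-harmonic function
$u=\int_0^te^F$ is in $L^1$:
\[
\int_\R|u|\,e^{-F}dt=2\int_0^{+\infty}G<+\infty .
\]
It remains to see that (F) fails, for then so do (U) and (L). The surface has finite
weighted volume, hence it is stochastically complete, \cite[Theorem 11.8]{Gr}. By a
result of G.P. Bessa, S. Pigola and A.G. Setti, \cite{BPS}, on a stochastically complete
Feller manifold every bounded positive solution of $\Delta_fz\geq\lambda z$, $\lambda>0$,
outside a compact set tends to zero at infinity. But $z=1+\int_{|t|}^{+\infty}G$ is
bounded, $z\geq1$, and $\Delta_fz=1\geq z/\sup z$ on $\{|t|>1\}$.
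\end{example}

\begin{example}\label{ex_unbounded}
We prove Theorem \ref{th_equiv} (ii). Choose a smooth function $\tau>0$ on $\R$ such that
\[
\tau'<0,\qquad0\leq\tau''\leq\tfrac12,\qquad\tau(t)\geq k(|t|)^{-2},\qquad
\lim_{t\to+\infty}\tau(t)=0 .
\]
For instance, let $\beta$ be smooth and convex, with $\beta(t)=2-t$ for $t\leq1$ and
$\beta=0$ for $t\geq3$. Then we may take $\tau(t)=\sum_{j\geq0}c_j\beta(t/t_j)$, where
$c_j=2^{-j}k(0)^{-2}$ and the numbers $t_j\nearrow+\infty$ are so large that
$k(t_j)^{-2}\leq c_{j+1}$ and $\tau''\leq1/2$. Taylor's formula gives
$0<\tau(t-2\tau'(t))\leq\tau(t)-\tau'(t)^2$, so that $(\tau')^2\leq\tau$.

Let $y\in\R$, $e^{-2\psi}=4\tau$, $b=-1/\tau'$, $F=\int_0^tb$ and $f=F-\psi$. The drift
$b$ is positive and non-decreasing, and
\[
(\psi')^2=\frac{(\tau')^2}{4\tau^2}\leq\frac1{4\tau},\qquad
\psi''\geq-\frac1{4\tau},\qquad b\,\psi'=\frac1{2\tau}.
\]
By \eqref{eigen}, $Ric_f\geq-1/\tau\geq-k(r)^2$.

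We first show that (L) fails. For $t\geq0$ set
\[
\rho(t)=\int_0^te^F\tau^{-1/2},\qquad\Theta=e^F\tau^{-1/2}|\tau'| .
\]
Then $\Theta'\geq(1-\tau'')\rho'\geq\rho'/2$, so $\rho\leq2\Theta$ and
\[
\rho''-b\rho'=\frac\Theta{2\tau}\geq\frac\rho{4\tau}=e^{2\psi}\rho .
\]
Let $u=\rho(t)\cos y$ on $\{t>0,\ |y|<\pi/2\}$, and $u=0$ elsewhere. This non-negative,
locally Lipschitz function is $f$-subharmonic where it is positive, hence everywhere.
Moreover,
\[
\int u\dvf\leq4\int_0^{+\infty}\tau^{-1/2}|\tau'|\,dt=8\sqrt{\tau(0)}<+\infty .
\]

We now turn to the stochastic properties. Let $(X_s,Y_s)$ be the diffusion generated by
$\Delta_f$ and issuing from $(t,y)$. Its first component solves
$dX=-b(X)ds+\sqrt2\,dW$, and does not explode since $b$ is non-decreasing. Conditionally
on $X$, the second component is a time-changed Brownian motion, and $Y_s$ is Gaussian
with mean $y$ and variance
\[
V_s=\int_0^s\frac{d\xi}{2\tau(X_\xi)}<+\infty .
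\]
Thus the surface is stochastically complete. Fix $s,L>0$ and let $Q(t,y)$ be the
probability that $(X_s,Y_s)\in[-L,L]^2$. Property (F) follows once we show that $Q\to0$
in each of the following three cases, uniformly in the other variable.

If $|y|\to+\infty$, then $Q\leq2L/(|y|-L)\to0$, because a Gaussian density is at most
$1/d$ at distance $d$ from its mean. If $t\to-\infty$, then $Q\to0$ because
$X_s\leq t+\sqrt2\,W_s$. Finally, let $t\to+\infty$. Since $\tau''-b\tau'\leq3/2$, we have
$\mathbb E\,\tau(X_\xi)\leq\tau(t)+3\xi/2$. Put
$I=\int_0^s(\tau(t)+\xi)^{-1}d\xi$, which tends to $+\infty$ with $t$. By the
Cauchy-Schwarz inequality,
\[
I^2\leq2V_s\int_0^s\frac{\tau(X_\xi)}{(\tau(t)+\xi)^2}\,d\xi,
\]
and the last integral has expectation at most $3I/2$. Therefore
$\mathbb E\,V_s^{-1}\leq3/I$, and $Q\leq2L\,\mathbb E\,V_s^{-1/2}\leq2L\sqrt{3/I}\to0$.
\end{example}

\end{document}
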